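\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand\GL{\mathrm{GL}}\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}\newcommand\PGL{\mathrm{PGL}}
\newcommand\AGL{\mathrm{AGL}}\newcommand\Sp{\mathrm{Sp}}
\newcommand\PSp{\mathrm{PSp}}\newcommand\SU{\mathrm{SU}}
\newcommand\PSU{\mathrm{PSU}}\newcommand\GaL{\mathrm{\Gamma L}}
\newcommand\PGaL{\mathrm{P\Gamma L}}\newcommand\AGaL{\mathrm{A\Gamma L}}
\newcommand\Alt{\mathrm{Alt}}\newcommand\Sym{\mathrm{Sym}}
\newcommand\Aut{\mathrm{Aut}}\newcommand\soc{\mathrm{soc}}
\newcommand\F{\mathbb F}\newcommand\la{\langle}\newcommand\ra{\rangle}
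\newcommand\U{\mathcal U}

\begin{document}

\title{Maps, simple groups, and arc stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liebeck and Praeger classified the graphs with an almost simple arc-transitive group $X$ that embed as maps on which a core-free subgroup $G$ of $X$ is arc-transitive. They first determine all factorisations of almost simple groups with cyclic or dihedral intersection, and then test these, often by computer. We give a shorter proof that needs neither that classification nor a machine search. It rests on the observation that the arc stabiliser in $X$ covers, up to index two, the point stabiliser of every primitive action lying between it and the vertex stabiliser. We also show that one of the graphs in the original list does not occur, and simplify the construction of infinitely many examples with $(X,G)=(A_n,A_{n-1})$.
\end{abstract}

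\maketitle

\section{Introduction}

Let a finite connected simple graph $\Gamma$ be embedded as a map in a closed surface, and let $G$ be an arc-transitive group of automorphisms of the map. Then vertex stabilisers in $G$ are cyclic or dihedral, arc stabilisers have order at most two, and each arc is reversed by an involution. These properties are also sufficient for an embedding to exist (see \cite{GNSS} and \cite[\S2]{LP}). Liebeck and Praeger \cite[\S1.4]{LP} determined the graphs for which $G$ is core-free in a larger, almost simple group of graph automorphisms. Their classification is stated under the following group-theoretic hypothesis.

\begin{hyp}\label{hyp}
$\Gamma$ is a finite connected simple graph, $X\le\Aut(\Gamma)$ is almost simple with socle $T$, and $G$ is an arc-transitive subgroup of $X$ not containing $T$. For an arc $(\alpha,\beta)$, the group $G_\alpha$ is cyclic or dihedral, $|G_{\alpha\beta}|\le2$, and an involution $g\in G$ interchanges $\alpha$ and $\beta$.
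\end{hyp}

We prove their theorem in a slightly sharper form.

\begin{thm}\label{main}
Under Hypothesis~\ref{hyp}, one of the following holds.
\begin{itemize}
\item[(i)] $T=A_n$ and $\soc(G)\cong A_{n-1}$.
\item[(ii)] $\Gamma$ is the complete graph $\mathsf K_n$, where $n\ge5$ is a prime power, $T=A_n$ and $G=\AGL_1(n)$.
\item[(iii)] $\Gamma$ is the Johnson graph $J(n,2)$, where $n-1\ge5$ is a prime power, $T=A_n$ and $G=\PGL_2(n-1)$.
\item[(iv)] $X$, $G$ and $\Gamma$ are as in a line of Table~\ref{ex}.
\end{itemize}
All the possibilities in {\rm(ii)--(iv)} occur, with $G_{\alpha\beta}=1$. Each line of the table gives exactly one graph. Case {\rm(i)} occurs for infinitely many $n$.
\end{thm}

\begin{table}[ht]
\caption{The exceptional examples; the valency is $|G_\alpha|$}\label{ex}
\small
\[
\begin{array}{r|l|l|l|l|l|l}\hline
&X&X_\alpha&X_{\alpha\beta}&G&G_\alpha&\Gamma,\text{ or its order}\\\hline
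1&S_7&\PSL_3(2)&7{:}3&S_5\times2&D_8&\text{antiflag graph of }\mathrm{PG}_3(2)\\
2&S_8&\AGL_3(2)&\PSL_3(2)&S_5\times2&D_8&\text{antiflag graph of }\mathrm{PG}_3(2)\\
3&S_{11}&\PSL_2(11)&11{:}5&S_9\times2&D_{12}&60480\\
4&\PGL_2(7)&S_4&D_8&7{:}6&3&\text{incidence graph of }\mathrm{PG}_2(2)\\
5&\PGL_2(11)&A_5&A_4&11{:}10&5&\text{incidence graph of a biplane}\\
6&\PSL_3(8).6&P_1.3&\text{Borel}.3&73{:}18&9&\text{incidence graph of }\mathrm{PG}_2(8)\\
7&\mathrm{SO}_5(3)&3^3.S_4&3^{1+2}&2^4{:}S_5&D_{24}&80\\
8&\mathrm{SO}_5(3)&3^3.A_4&3^{1+2}&2^4{:}S_5&D_{12}&160\\
9&M_{24}&\PSL_2(7)&S_4&M_{23}&7&1457280\\
10&J_2.2&(5\times A_5).4&5^2{:}4&\PSU_3(3).2&12&1008\\
11&HS.2&(5\times A_5).4&5^2{:}4&M_{22}.2&12&73920\\
12&He.2&7^2{:}\SL_2(7).2&7^{1+2}{:}6&\Sp_4(4).4&16&244800\\\hline
\end{array}
\]
\end{table}

\begin{remark}
The table contains eleven graphs, and \cite{LP} lists three more, all with $T=A_6$. Two of them, $\mathsf K_6$ and $\mathsf K_{6,6}$ minus a perfect matching, have $G=\PSL_2(5)$ or $\PGL_2(5)$, and so belong to case (i). The third, $\mathsf K_{6,6}$ with $G=(S_3\wr S_2).2$, does not satisfy the hypothesis, because this group has no involution outside $S_6$ (see \S\ref{small}).
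\end{remark}

\subsection{Method and earlier work}
The proof in \cite{LP} starts from the factorisation $X=GX_\alpha$. It classifies all factorisations with cyclic or dihedral intersection, and then looks for $g$ in each of them, using Magma for the small alternating and classical groups, for the exceptional factorisations, and for the sporadic groups. We do not reprove or use that classification of factorisations.

We start instead from $X=GX_{\alpha\beta}$, in which the factors meet in at most two elements. Such factorisations are scarce. We then rebuild $X_\alpha$ from $X_{\alpha\beta}$ along a chain of subgroups. Lemma~\ref{step} shows that each link of the chain is one of a few primitive groups, and that its point stabiliser is essentially a quotient of $X_{\alpha\beta}$. This eliminates whole families at once, and leaves cases that can be done by hand.

Our input on factorisations consists of the general theorems on which \cite{LP} also depends, namely \cite{BL,Giu,GLWX,HLS,LX19,LX22,LPS}. These use the classification of finite simple groups and, in places, computation. The closest earlier results on factorisations with small intersection are the classifications of exact factorisations in \cite{BL,LWX}. Decomposing a group with a regular cyclic subgroup into primitive pieces is a classical idea, going back to Ritt's work on polynomials. Principle (P1) below is standard and is also used in \cite{LP}. The examples in Section~\ref{family} are those of \cite[\S4]{LP} with a different involution.

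We use without comment the data on small groups in \cite{ATLAS,BHR}, and the standard results on permutation groups in \cite{DM}: the theorems of Jordan, Burnside, Zassenhaus and Livingstone--Wagner, and the lists of $2$-transitive and $j$-homogeneous groups.

\subsection{Layout}
Section~\ref{prelim} contains the lemmas on chains, and Section~\ref{family} the infinite family. Sections~\ref{alt}, \ref{lie} and \ref{spor} deal with alternating, Lie type and sporadic socles.

\section{Preliminaries on arc stabilisers}\label{prelim}

\subsection{Set-up}
Assume Hypothesis~\ref{hyp}, and put
\[
H=X_\alpha,\qquad K=X_{\alpha\beta}=H\cap H^g,\qquad D=G_\alpha,\qquad k=|H:K|.
\]
Then $k\ge3$, the involution $g$ lies in $N_X(K)\setminus K$, and
\[
X=GK=\la H,g\ra,\qquad H=DK,\qquad G=\la D,g\ra .
\]
We write $Y^\infty$ for the soluble residual of a group $Y$. Three facts are used throughout.
\begin{itemize}
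\item[(P1)] Anything preserved by both $H$ and $g$ is preserved by $X$. In particular, no nontrivial characteristic subgroup of $K$ or of $K\cap T$ is normal in $H$.
\item[(P2)] $K$ is transitive on $\Sigma=[X:G]$ with stabilisers of order at most $2$. So $|K|=|\Sigma|$ or $2|\Sigma|$, and no nontrivial element of odd order in $K$ is conjugate into $G$.
\item[(P3)] If $R$ is a Sylow subgroup of $K$, then $g\in KN_X(R)$, by the Frattini argument.
\end{itemize}

Examples are constructed as follows. Suppose that $K<H$, that $K$ is regular on $\Sigma$, and that $G\cap H$ is cyclic or dihedral. Then $N_G(K)$ complements $K$ in $N_X(K)$, so every involution of $N_X(K)/K$ is represented by an involution $g\in G$. If $H\cap H^g=K$ and $\la H,g\ra=X$, the coset graph on $[X:H]$ defined by $g$ satisfies Hypothesis~\ref{hyp}. Cosets $gK$ that are conjugate under $N_X(H)\cap N_X(K)$ give isomorphic graphs.

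\subsection{Steps}
A \emph{step} is a pair $(M,N)$ with $K\le M<N\le H$ and $M$ maximal in $N$. Let $C$ be the core of $M$ in $N$, and let bars denote images in $\bar N=N/C$, a primitive group with point stabiliser $\bar M$. We call the step \emph{soluble} if $\bar N$ is soluble. A \emph{chain} is a sequence of steps leading from $K$ to $H$.

\begin{lem}\label{step}
In every step $|\bar M:\bar K|\le2$, and one of the following holds.
\begin{itemize}
\item[(a)] $\bar N\le\AGL_1(s)$ with $s$ prime, or $\bar N=A_4$ or $S_4$.
\item[(b)] $\bar N$ has simple socle $\PSL_d(s)$ and acts on projective points. Here $\bar K$ contains the unipotent radical $s^{d-1}$ of $\bar M$ and is irreducible on it.
\item[(c)] $\bar N$ has socle $A_m$ $(m\ge6)$ or a Mathieu group $M_m$, in degree $m$, or socle $\PSL_2(11)$ in degree $11$.
\item[(d)] $\bar N$ is affine and $2$-transitive of degree $8$ or $16$, with $\bar M$ insoluble. If $\bar M^\infty=A_5$, then $\bar N\ge\mathrm{A\Sigma L}_2(4)$.
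\end{itemize}
\end{lem}

\begin{proof}
We have $N=(D\cap N)K$ and $M=(D\cap M)K$. So $\overline{D\cap N}$ is a transitive cyclic or dihedral group. Its point stabiliser $\overline{D\cap M}$ has order at most $2$, which gives the first assertion. Moreover $\overline{D\cap N}$ is either regular or contains a regular cyclic subgroup. The list is that of the primitive groups with a regular cyclic subgroup \cite{Jones} or a regular dihedral subgroup (\cite[Theorem 1.5]{Li}, as corrected in \cite{SLZ}).

In (b), $\bar K$ contains $O^2(\bar M)$, and the last assertion follows if $d\ge3$. If $d=2$, then either $\bar K=\bar M$ or, by \cite{Jones}, $\bar N\ge\PGL_2(s)$. In both cases $\bar K$ contains the unipotent radical and the squares in $\F_s^*$.
\end{proof}

\begin{lem}\label{chain}
Fix a chain.
\begin{itemize}
\item[(a)] If $K$ is insoluble, then some step is insoluble.
\item[(b)] If $K$ is soluble, then the nonabelian composition factors of $H$ are the socles of the insoluble steps. Each is $\PSL_2(s)$, $\PSL_3(2)$ or $\PSL_3(3)$, acting on projective points.
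\item[(c)] If a step is insoluble and $\bar K$ is supersoluble, then the socle is $\PSL_2(s)$ for a prime $s\ge5$ dividing $|\bar K|$.
\item[(d)] If a prime $r$ divides $|K|$ but not $k$, then $r$ divides $|\bar K|$ in some step.
\end{itemize}
\end{lem}

\begin{proof}
A soluble step has $N^\infty=M^\infty$, so (a) follows from (P1). If $\bar K$ is soluble, so is $\bar M$, and Lemma~\ref{step} gives (b) and (c). For (d), let $Y=O^{r'}(K)$, and suppose that $Y=O^{r'}(M)$ and $r\nmid|\bar K|$. Then $Y=O^{r'}(C)\unlhd N$, and $Y$ contains a Sylow $r$-subgroup of $N$, so $Y=O^{r'}(N)$. If this happened in every step, $Y$ would be normal in $H$.
\end{proof}

\subsection{Parabolic subgroups}
Let $T$ be of Lie type in characteristic $p$, and let $\U(K)$ be the set of unipotent radicals of proper parabolic subgroups of $T$ that are normalised by $K$. By the Borel--Tits theorem \cite{BT}, a subgroup $N$ of $X$ with $O_p(N\cap T)\ne1$ normalises a unipotent radical containing $O_p(N\cap T)$.

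\begin{lem}\label{par}
Suppose that $\U(K)=\{Q\}$ and that $R=K\cap Q$ is noncyclic. Then there is a step $(M,N)$ of type~{\rm(b)}, with $M=N_H(Q)$, in which $R$ centralises $C$ and maps isomorphically onto the unipotent radical $s^{d-1}$ of $\bar M$.
\end{lem}

\begin{proof}
Since $g$ normalises $Q$, we have $M=N_H(Q)<H$. Choose a step $(M,N)$. As $N$ does not normalise $Q$, the Borel--Tits theorem gives $O_p(N\cap T)=1$. Hence $O_p(M\cap T)\cap C=1$. Now $R\le O_p(M\cap T)$, so $R$ centralises $C$ and embeds in $O_p(\bar M)$. Thus $O_p(\bar M)$ is noncyclic, which forces type (b) with $p\mid s$. Finally $\bar R\unlhd\bar K$, and $\bar K$ is irreducible on $O_p(\bar M)$.
\end{proof}

\begin{lem}\label{reg}
Suppose that $X$ preserves the types of parabolic subgroups, and that a Sylow $p$-subgroup $R$ of $K$ lies in $T$ and contains a regular unipotent element. Then $H$ normalises no proper parabolic subgroup.
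\end{lem}

\begin{proof}
The group $R$ lies in a unique Borel subgroup, so $N_X(R)$ normalises every parabolic subgroup containing $R$. Now use (P3) and (P1).
\end{proof}

\section{An infinite family from the alternating groups}\label{family}

We need the following result \cite[Theorem 2]{LS}. If a primitive group of degree $n$ has a nontrivial element moving fewer than $n/3$ points, then its socle is $A_m^r$, acting on $r$-tuples of $j$-subsets of an $m$-set.

\begin{prop}\label{inf}
Let $p\ge29$ be prime and $n=(p-1)!/2$. Then Hypothesis~\ref{hyp} holds for a graph of valency $p$ with $X=A_n$, $G=A_{n-1}$ and $H=A_p$.
\end{prop}

\begin{proof}
Let $H=\Alt(\F_p)$, let $D$ be the group of translations, and let $K$ be the stabiliser of $0$. Then $K$ is regular on the $n$-set $\Sigma=[H:D]$. With $\tau=(1\,2)(3\,4)$, define permutations of $\Sigma$ by
\[
c:Dx\mapsto D\tau x,\qquad g:Dx\mapsto D\tau x\tau\qquad(x\in K).
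\]
Put $X=\la H,g\ra=\la H,c\ra$. The involution $g$ fixes the point $D$ and normalises $K$.

We first show that $X$ is primitive. A block containing $D$ corresponds to a subgroup $H_1=DK_1$ of $H$, where $K_1\le K$ is normalised by $\tau$. If $K_1$ does not centralise $\tau$, it contains a nontrivial commutator moving at most $8<p/3$ elements of $\F_p$, so $H_1=H$. Otherwise $K_1$ preserves $\{1,2,3,4\}$, so $H_1\le\AGL_1(p)$ by Burnside's theorem. Then $K_1$ fixes the nonzero sum $1+2+3+4$, and $K_1=1$.

Regard the points of $\Sigma$ as circular arrangements of the labels in $\F_p$. Then $c=c_0$ permutes the four labels following $0$. It has an $H$-conjugate $c_i$ that does the same with the four labels following $i$. The commutator $[c_0,c_1]$ fixes every arrangement in which neither of $0,1$ is among the four labels following the other. So it moves at most $8n/(p-1)<n/3$ points. It is nontrivial, since otherwise the $c_i$ would generate a normal $2$-subgroup of $X$, and $n$ is not a power of $2$.

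Apply the quoted theorem. By Bertrand's postulate $n$ is not a proper power, so $r=1$. If $2\le j\le m/2$, then $K\cong A_{p-1}$ is $2$-homogeneous on $m$ points. It then acts naturally, and is not regular on $j$-subsets. Hence $X\ge A_n$. Since $H$ is perfect and $c$ is a product of $n/2$ transpositions, $X=A_n$. Take $G$ to be the stabiliser of $D$. Then $G\cap H=D$, and $H\cap H^g=K$ because $K$ is maximal in $H$.
\end{proof}

\section{The map theorem for alternating socle}\label{alt}

Let $T=A_n$.

\subsection{Degrees $5$ and $6$}\label{small}
Here $|X|_5=5$. A core-free subgroup of order divisible by $5$ either has a normal Sylow $5$-subgroup or has socle $A_5$ (with $n=6$). A core-free subgroup of order divisible by $9$ has a normal Sylow $3$-subgroup.

Suppose that $5$ divides $|K|$. By (P1), $n=6$, the group $K$ has a normal Sylow $5$-subgroup, and $H$ has socle $A_5$. The normaliser in $S_6$ of that Sylow subgroup normalises $H^\infty$, so $g\notin S_6$. But $9$ divides $|G|$, so $G\le\AGaL_1(9)=3^2{:}SD_{16}$, and all involutions of this group lie in $3^2{:}D_8<S_6$. This is a contradiction.

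Hence $5$ divides $|G|$. If $G$ is insoluble, (i) holds. Otherwise $n=5$, since for $n=6$ we would have $9\mid|K|$, contrary to (P1). Now $6$ divides $|K|$ and $k\ge3$, so $H=S_4$, $K=S_3$, $G=\AGL_1(5)$ and $\Gamma=\mathsf K_5$.

\subsection{Degree at least $7$}
By \cite[Theorem D and the remarks following it]{LPS}, in a factorisation $X=AB$ with core-free factors we may assume that either
\begin{equation}\label{D}
\Alt(\Delta)\unlhd A\le\Sym(\Delta)\times\Sym(\Delta^c),\quad |\Delta^c|=j\le5,\quad B\text{ is $j$-homogeneous},
\end{equation}
or $n=10$, $A$ is transitive with $A^\infty=A_5\times A_5$, and $B^\infty=\PSL_2(8)$. The exception in degree $8$ in \cite{LPS} is included in \eqref{D} with $j=5$.

In the case $n=10$, if $K=A$ then $H^\infty=K^\infty$ by Jordan's theorem. If $K=B$, then $g$ fixes the unique fixed point of $K$, so $H$ is transitive, hence $4$-transitive, and contains $A_{10}$. So \eqref{D} holds for $\{A,B\}=\{G,K\}$.

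\subsubsection{The case $K=A$}
Suppose first that $|\Delta|\le n/2$. The list of homogeneous groups gives $j=5$ and $n\le9$, with $5\nmid|G|$ and $15\mid|K|$. If $K\ge\Alt(\Delta^c)$, interchange $\Delta$ and $\Delta^c$. If not, $K$ normalises the subgroup generated by a $5$-cycle and contains a $3$-cycle on $\Delta$, so $n\ge8$ and the orbits of $K$ have distinct lengths. These orbits are fixed by $g$. Thus $H$ is transitive, and contains $A_n$ by Jordan's theorem.

So we may assume that $|\Delta|>n/2$, and then $g$ fixes $\Delta$. Let $\Delta_1$ be the $H$-orbit containing $\Delta$. By Jordan's theorem $H\ge\Alt(\Delta_1)$, so $I=\Delta_1^c$ is nonempty. By (P1), $\Delta_1\ne\Delta$. The cyclic or dihedral group $D$ is transitive on the $|\Delta|$-subsets of $\Delta_1$, so $\Delta_1=\Delta\cup\{x\}$ and $|I|=j-1$.

The group $D$ is faithful on $\Delta_1$. Indeed, by homogeneity, a nontrivial element of $G$ supported in $I$ would have a conjugate whose support meets its own in one point, and their commutator would be a $3$-cycle. Hence $|D|\le2|\Delta_1|$ and $|H_x:K|\le2$. It follows that $K^I\unlhd H^I$. The set of points of $I$ moved by $K$ is therefore invariant under both $H$ and $g$, so it is empty. Thus $K$ fixes $\Delta^c$ pointwise, and $G$ is $j$-transitive.

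If $j\ge4$, then $G$ is a Mathieu group. The pointwise stabiliser of $I$ in $G$ lies in $D$ and contains $Q_8$ or $2^4$, which is impossible.

Let $j=2$ and $I=\{y\}$. Either $H=X_y$, or $X=S_n$ and $H=A_{n-1}$. Put $G^0=G$ or $G\cap A_n$ respectively. Then $G^0$ is $2$-transitive with point stabiliser $D$. No $2$-transitive group of degree at least $7$ has point stabiliser $D_{2(n-1)}$, so $G^0$ is sharply $2$-transitive. A Frobenius complement has at most one involution, so $D$ is cyclic and $G^0=\AGL_1(n)$. If $H=X_y$, we have (ii). Otherwise $G^0\le A_n$ forces $n$ to be even, and then $G\le\AGaL_1(n)\le A_n$, contradicting $X=GH$.

Let $j=3$ and $I=\{y,z\}$. The involution $g$ fixes a point of $\Delta^c$, and moves $x$ by (P1), so $H$ must be transitive on $I$. Hence $k=2(n-2)$, $D=D_{2(n-2)}$ and $G\cap K=1$. Either $K=X_{xyz}$, or $X=S_n$ and $K=A_{n-3}$. Define $G^0=G$ or $G\cap A_n$ respectively. Then $G^0$ is sharply $3$-transitive and $G^0_{yz}\le D$. As before $G^0_{yz}$ is cyclic, so $G^0=\PGL_2(n-1)$. In the first case $H=X_{\{y,z\}}$ and (iii) holds. In the second, $n-1$ is even and $G\le\PGaL_2(n-1)\le A_n$, a contradiction.

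Conversely, $\AGL_1(n)$ and $\PGL_2(n-1)$ are regular on the arcs of $\mathsf K_n$ and $J(n,2)$, with vertex stabilisers $C_{n-1}$ and $D_{2(n-2)}$.

\subsubsection{The case $G=A$}
If $j=1$, we have (i). Otherwise $K$ and $H$ are $2$-homogeneous, and $K\not\ge\soc(H)$ by (P1).

If $H$ is affine with translation group $V$, then $(K,VK)$ is a step. Here $K$ is irreducible on $V$, so it is not affine, and it is $2$-homogeneous of degree $|V|$. Lemma~\ref{step} leaves only $n=8$, $K=\PSL_3(2)$ and $H=\AGL_3(2)$.

If $H$ has simple socle $S$, take a step with $S\le N$ and $S\not\le M$. This gives a second $2$-transitive action of $N$, listed in Lemma~\ref{step}, whose stabiliser $M$ is $2$-homogeneous in the first action. From the list of $2$-transitive groups, $(S,n,M\cap S)$ is one of
\[
(\PSL_3(2),7,7{:}3),\quad(\PSL_2(11),11,11{:}5),\quad(A_8,15,A_7),\quad(M_{12},12,M_{11}).
\]
In each case $H=S$ and $K=M$. In the last two, $K$ is self-normalising in $S_n$, which is impossible.

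In the three surviving cases $N_{S_n}(K)=K.2\not\le A_n$, so $X=S_n$ and the coset $gK$ is unique. By \eqref{D} and its order, $G$ is as in lines 1--3 of Table~\ref{ex}, and $G\cap K=1$. The group $D$ is the stabiliser of a pair in $\PSL_3(2)$ or $\PSL_2(11)$, so it is $D_8$ or $D_{12}$. No proper subgroup of $S_n$ contains $H$ and an odd permutation, so the examples exist. Since $S_8=\PSL_4(2).2$, line 2 is the antiflag graph of $\mathrm{PG}_3(2)$, and line 1 is its restriction to $S_7$.

\section{The map theorem for socle of Lie type}\label{lie}

In this section and the next we replace $X$ by $GT$, which preserves Hypothesis~\ref{hyp}. Every example found will have $GT=\Aut(T)$, so nothing is lost. Thus $|\Sigma|=|T:G\cap T|$.

Let $T$ be of Lie type in characteristic $p$, and not isomorphic to an alternating group. Until \S\ref{e6} we assume that $T\ne\PSp_4(3)$. We use Higman's theorem \cite[Theorem 8.2]{Hig}: an $\F_2\SL_2(2^b)$-module, $b\ge2$, on which an element of order $3$ has no nonzero fixed vector is a direct sum of natural modules.

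\subsection{Insoluble arc stabiliser}
Suppose that $K$ is insoluble.

If $G$ is soluble, apply \cite[Theorem 1.1]{LX22} to both $X=GK$ and $X=GH$. It places $K\cap T$ and $H\cap T$ among the insoluble factors in Tables 1.1 and 1.2 there. For a fixed $T$, two such factors, one contained in the other, have the same soluble residual. (In row 6 of Table 1.2, $G$ is a $3'$-group, so both are parabolic.) This contradicts (P1).

So $G$ is insoluble. Factorisations with two insoluble factors are classified in \cite{HLS,LX19,GLWX}. Retaining only those in which the factors meet in at most two elements gives the following list. Its exact cases also appear in \cite[Theorem 1.1]{LWX}.

\begin{prop}\label{both}
If $X=AB$ with $A,B$ insoluble and core-free and $|A\cap B|\le2$, then $T$ and $\{A^\infty,B^\infty\}$ are as follows, where $i\in\{4,5\}$.
\[
\begin{array}{l|l||l|l}\hline
\PSL_4(4)&\SL_2(16),\ \SL_3(4)&\Sp_4(4)&A_5,\ \SL_2(16)\\
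\PSU_4(4)&\SL_2(16),\ \SU_3(4)&\Sp_6(2)&A_5,\ \PSU_3(3)\\
\Sp_6(4)&\SL_2(16),\ G_2(4)&\Omega_8^+(2)&A_5,\ \Sp_6(2)\\
\Omega_8^+(4)&\SL_2(16),\ \Sp_6(4)&\Sp_8(2)&A_5,\ \Omega_8^-(2)\\
\Omega_7(3)&\SL_2(8),\ \PSL_4(3)&\Sp_6(2)&[2^i].A_5,\ \SL_2(8)\\
G_2(3)&\SL_2(8),\ \SL_3(3)&\Omega_8^+(2)&[2^i].A_5,\ A_9\\\hline
\end{array}
\]
\end{prop}

In every case $|K:K^\infty|$ divides $2|T|/(|G^\infty||K^\infty|)$, which divides $8$ or $6$. By Lemma~\ref{chain}(a,c), there is an insoluble step, and in every insoluble step $\bar M^\infty$ is a nontrivial quotient of $K^\infty$. Lemma~\ref{step} now leaves only $K^\infty=\SL_3(4)$, $A_9$, $[2^i].A_5$ or $A_5$. The first needs a section $M_{22}$ in $\PSL_4(4)$, and the second is maximal in $T$. So both are impossible.

\subsubsection{$K^\infty=[2^i].A_5$}
In $\Sp_6(2)$ and $\Omega_8^+(2)$, the proper parabolic subgroups containing a given element of order $5$ are maximal and pairwise opposite. By the Borel--Tits theorem, $O_2(K^\infty)$ lies in some $Q\in\U(K)$. As $Q$ meets each opposite parabolic trivially, $\U(K)=\{Q\}$. Lemma~\ref{par} gives a step with socle $\PSL_3(4)$, so $D$ has an element of order $21$. But $G\le\PGaL_2(8)$ or $S_9$, and these groups have no such element.

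\subsubsection{$K^\infty=A_5$}
Put $A=K^\infty$. In all four cases $X$ embeds in $\Sp_8(2)=\Sp(V)$, with $T$ irreducible on $V$ and transitive on the $120$ quadratic forms of minus type, and with $G$ of index at most $2$ in the stabiliser of a form. (For $\Sp_6(2)$ use the spin module.) An element of order $3$ with a nonzero fixed vector fixes forms of both types. So by (P2) and Higman's theorem, $V=U\oplus U$, where $U$ is the natural module for $A=\SL_2(4)$. There are exactly five minimal $A$-submodules.

Choose a chain through $M=N_H(A)<H$. The steps below $M$ are soluble, so $M^\infty=A$. In the next step $(M,N)$ we have $A\not\le C$, and so $[A,C]=1$. Thus $L=N^\infty$ is a perfect central extension of $A_6$ or of $U{:}A$.

Suppose the latter. Then $O_2(L)$ centralises a minimal $A$-submodule and the corresponding quotient, so it embeds in
\[
\mathrm{End}_{\F_2}(U)=(U\otimes_{\F_4}U)\oplus(U\otimes_{\F_4}U^{(2)}).
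\]
The second summand does not involve $U$. The first is uniserial over $\F_4$ with factors of dimensions $1,2,1$, and a submodule of it involving $U$ has order at least $2^6$. Hence $2^9$ divides $|N|$, by Lemma~\ref{step}(d). Since $|\Sigma|$ divides $240$, the order of $D$ is divisible by $32$. This is impossible, as $\Sp_8(2)$ has no element of order $16$.

So $L/Z(L)=A_6$. The group $2.A_6$ does not contain $A_5$, and $3.A_6$ has no faithful module restricting to $U\oplus U$. Hence $L=A_6$. Its $4$-dimensional modules have no self-extensions, so $V$ is the sum of two isomorphic ones. Thus exactly three of the five $A$-submodules, say $a,b,c$, are $L$-submodules. Call the others $d,e$.

As $L$ has no quotient $A_5$, the remaining steps are soluble. Therefore $H\le N_{\GL(V)}(L)=S_6\times S_3$. This group has no element of order $9$, so $9\nmid|D|$, and $H$ does not permute $a,b,c$ cyclically. We may assume that $H$ fixes $c$ and $\{a,b\}$. Then $K\le S_5\times S_2$ induces a subgroup of $\la(a\,b),(d\,e)\ra$, which is nontrivial since $|K|\ge120$. The involution $g$ normalises this subgroup, so it preserves one of $\{a,b\}$, $\{a,b,c\}$ and $\{c\}$. By (P1), so does $X$, contradicting the irreducibility of $T$.

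\subsection{Soluble arc stabiliser: the candidates}
From now on $K$ is soluble. Factorisations with a soluble factor are listed in \cite[Tables 1.1, 1.2 and Proposition 4.1]{LX22}. Two results of Burness and Li shorten the list.

First, for odd $q$ in rows 2--9 of Table 1.1, \cite[Theorem 1]{BL} shows that $|K|_p\ge q|\Sigma|_p$. Second, in rows 12--15, 18, 19, 22--24 and 27 of Table 1.2, \cite[Theorem 2]{BL} shows that $|K|>2|\Sigma|$. Both contradict (P2). The remaining rows can be grouped as follows.

\begin{prop}\label{sol}
One of the following holds.
\begin{itemize}
\item[(a)] $T=\PSL_n(q)$, and $K\cap\PGaL_n(q)$ is transitive on projective points.
\item[(b)] $T=\PSL_2(q)$, $\PSU_3(8)$ or $\PSL_3(8)$, and a Sylow $p$-subgroup of $T$ is normal in $K$.
\item[(c)] $q$ is even, and $T=\Sp_{2m}(q)$, $\PSU_{2m}(q)$ or $\Omega_{2m}^+(q)$, including $\Omega_6^+(q)=\PSL_4(q)$. The group $K\cap T$ fixes a maximal totally singular subspace $W$, of size $2^a\ge8$, and induces on it a subgroup of $\GL_1(2^a).m$, modulo scalars. Moreover $|\Sigma|_2\ge2^{2a/3}$, and $|\Sigma|$ is divisible by $2^a-1$, or by $(2^a-1)/(q+1)$ in the unitary case.
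\item[(d)] $T=\PSL_3(3)$, $\PSL_3(4)$, $\PSL_4(3)$ or $\PSp_6(3)$. The group $K\cap T$ lies in a maximal parabolic subgroup, is irreducible in its Levi factor, and contains its unipotent radical, which is $3^2$, $2^4$, $3^3$ or $3^{1+4}$ respectively.
\item[(e)] $T=\PSU_3(8)$ or $\PSU_4(8)$, and $K$ has a normal subgroup of order $19$.
\item[(f)] $(T,G^\infty)=(\Sp_6(2),A_8)$ with $K\le3^{1+2}{:}2S_4$, or $(T,G^\infty)$ is $(\mathrm P\Omega_8^+(3),\Omega_8^+(2))$ or $(\PSU_4(3),\PSL_3(4))$.
\end{itemize}
\end{prop}

Here (c) collects rows 2--4, 6, 8 and 9 of Table 1.1 and rows 8, 25 and 26 of Table 1.2.

\subsection{Case (a)}
Let $q=p^f$. Apply Hering's theorem \cite[Appendix 1]{Lieb} to $H\cap\PGaL_n(q)$. Its preimage in $\GaL_n(q)$ lies in $\GaL_1(q^n)$; or normalises $\SL_c(q^b)$, $\Sp_c(q^b)$ or $G_2(q^b)'$ over an extension field, and contains this group; or is one of the exceptional groups considered below.

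In the first case, let $r$ be a primitive prime divisor of $p^{nf}-1$. If $q^n=64$, take $r=3$ for $n=2$ and $r=7$ otherwise. Then $H\cap T$ has a unique subgroup of order $r$, and it lies in $K$, contrary to (P1). If no such $r$ exists, then $n=2$, $q$ is prime and $H\le D_{2(q+1)}$, so $k\le2$.

In the second case, Lemma~\ref{chain}(b) forces $H^\infty$ to involve $\PSL_2(q^{n/2})$, with $n\ge4$ and $q^{n/2}\ge8$. Hering's theorem applied to $K$ shows that $K$ is supersoluble, or that $T=\PSL_4(3)$ and $K$ is a $\{2,5\}$-group. Both contradict Lemmas~\ref{step}(b) and \ref{chain}(c).

The exceptional groups are these.
\begin{itemize}
\item $T=\PSL_6(3)$ and $H^\infty=\PSL_2(13)$. No soluble subgroup of $H$ is large enough to be transitive.
\item $T=\PSL_4(3)$ and $H$ normalises $2^4$, with normaliser $2^4.S_5$ in $\PGL_4(3)$. A subgroup of order $5$ in $2^4.S_5$ has normaliser of order $20<40$. So $2^4=O_2(O^{5'}(K))$, contrary to (P1).
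\item $T=\PSL_4(3)$ and $H^\infty=A_5$. Then $K$ has a normal subgroup of order $5$. Both $H$ and $g$ preserve the unique $\F_9$-structure centralised by that subgroup, contrary to (P1).
\item $n=2$, $q\in\{7,11,19,23,29,59\}$, and $H\le S_4$ or $H=A_5$. Since $|K|\ge q+1$ and $k\ge3$, we get $(q,H,K)=(7,S_4,D_8)$ or $(11,A_5,A_4)$.
\end{itemize}
In the last two cases $K$ is self-normalising in $T$ and has index $2$ in its normaliser in $\PGL_2(q)$. So $X=\PGL_2(q)$, the group $G$ is a Borel subgroup, and $gK$ is unique. As $K$ is regular on the projective line, we obtain lines 4 and 5 of Table~\ref{ex}.

\subsection{Case (b)}
By (P1), $H$ does not normalise the Sylow $p$-subgroup, so $T=\PSL_3(8)$. By \cite[Proposition 4.1]{LX22}, $K$ contains a Borel subgroup extended by the field automorphisms, and $G=73{:}9$ or $73{:}18$. Thus $H$ is the stabiliser in $\PGaL_3(8)$ of a point or a line. The involution $g$ normalises the Borel subgroup but not $H$, so it is a duality. Hence $G=73{:}18$ and $\Gamma$ is the incidence graph of $\mathrm{PG}_2(8)$. The group $G$ is regular on its arcs with $D=C_9$, which gives line 6.

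\subsection{Case (c)}
As $X=GT$, we may regard $X$ as a group of semilinear isometries of the natural module $V$. In the unitary case we include the scalars, which have odd order. For $T=\Omega_8^+(2)$, choose $V$ so that the elements of order $5$ in $G$ fix nonzero vectors. Those in $K$ then do not, and $K\le T$, because $\mathrm O(V)$ interchanges the other two classes of elements of order $5$.

Let $Q$ be the unipotent radical of the stabiliser of $W$, and $R=K\cap Q$. If $R=1$, then $|K|_2\le(m|K:K\cap T|)_2<|\Sigma|_2$. So $R\ne1$. By its order, $K\cap T$ is irreducible on $W$ and $V/W$. Hence $W$ is the only proper nonzero subspace it fixes, and $\U(K)=\{Q\}$.

Now $K/R$ is a subgroup of $\GaL_1(2^a)$ of order divisible by $2^a-1$. Its intersection with $\GL_1(2^a)$ lifts to a cyclic subgroup $Z$ of $K$ with
\[
|Z|\ge(2^a-1)/(2^a-1,a)>2^{a/2}+1 .
\]
So $W$ is an irreducible $\F_2Z$-module that is not isomorphic to its dual $V/W$. Consequently $W$ has a unique $Z$-invariant complement $W'$, and $C_R(Z)=1$. In particular $R$ is noncyclic. If $|R|=4$, then $2^{2a/3}\le|K|_2\le4a_2$ and $3$ divides $|Z|$, so $a=4$ and $|Z|=15$.

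Take the step given by Lemma~\ref{par}, and put $L=\la R^N\ra$. This group centralises $C$ and is perfect, since $R=[R,Z]$. The socle of the step is not $\PSL_3(2)$: otherwise $|R|=4$, and $L$ would centralise an element of order $5$ in $Z$, whose centraliser $\GL_2(16)$ has order prime to $7$. So the socle is $\SL_2(s)$ with $s=|R|$. Since $R$ is elementary abelian and meets $C$ trivially, $L\cong\SL_2(s)$.

\emph{We claim that $g$ normalises $L$.} The $K$-invariant subspace $C_V(L)$ is $0$, and $C_V(R)=W$. Any involution $v\in L\setminus R$ generates $L$ together with $R$, so $C_V(v)$ is a complement to $W$. Thus $C_V(u)=W$ for $1\ne u\in R$, and an element $uv$ of order $3$ has no nonzero fixed vector. By Higman's theorem $V$ is a sum of natural $L$-modules.

By coprime action, $Z$ normalises a Sylow $2$-subgroup $R^-\ne R$ of $L$, and then $C_V(R^-)=W'$. Write the nontrivial elements of $R$ as $1+\rho$, where $\rho:W'\to W$ is invertible. Then the nontrivial elements of $R^-$ are the maps $1+\rho^{-1}$. So $L=\la R,R^-\ra$ is determined by $R$ and $Z$. The same description applies to $L^g$, which also contains $R$ and is normalised by $K$. This proves the claim.

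In the steps above $N$, the group $\bar M$ is soluble, so $L\le C$. Therefore $L$ is a component of $H$. By (P1) it has another $H$-conjugate $L_1$, which by Lemma~\ref{chain}(b) accounts for another step with socle isomorphic to $L$. In that step $R$ acts trivially: above $N$ it lies in $L$, and below $N$ it lies in a normal $2$-subgroup. So $\bar K$ is metacyclic, and Lemma~\ref{chain}(c) gives $L\cong\PSL_2(5)$. Then $s=a=4$ and $L_1=C_{\GL(V)}(L)'$, where $V$ is viewed over $\F_2$. Both $H$ and $g$ normalise $L\times L_1$, which is a contradiction.

\subsection{Cases (d), (e) and (f)}
In (d), $\U(K)=\{Q\}$ and $Q\le K$. By Lemma~\ref{par}, $Q$ is abelian and $H$ involves $\PSL_2(|Q|)$, or $\PSL_3(3)$ if $|Q|=9$. Order considerations exclude all of these.

In (e), a core-free subgroup of order divisible by $19$ either has a normal Sylow $19$-subgroup or involves $\PSU_3(8)$. This contradicts (P1) or Lemma~\ref{chain}(b).

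\subsubsection*{$T=\Sp_6(2)$}
Here $|K|_3=9$ and $4$ divides $|K|$. Every element of order $3$ with a nonzero fixed vector is conjugate into $A_8$. So by (P2) a Sylow $3$-subgroup of $K$ is cyclic, and it contains the centre $Z$ of $3^{1+2}$. By Burnside's transfer theorem, $C_K(Z)$ has a normal $3$-complement. This is a nontrivial subgroup of $Q_8$, so its unique involution centralises an element of order $9$. But $T$ has no element of order $18$.

\subsubsection*{$T=\mathrm P\Omega_8^+(3)$}
Here $|\Sigma|=3^7\cdot13$. Lemma~\ref{chain}(d) gives a step with $13\mid|\bar K|$, and its socle can only be $\PSL_2(13)$ or $\PSL_2(27)$. So $3^6\cdot7\cdot13$ divides $|H\cap T|$. The lists of maximal subgroups show that $H$ involves $\Omega_7(3)$ or $G_2(3)$, contrary to Lemma~\ref{chain}(b).

\subsubsection*{$T=\PSU_4(3)$}
Here $|\Sigma|=162$, so a Sylow $3$-subgroup $R$ of $K$ has order $81$. As $H$ does not involve $\PSU_4(2)$, it normalises a parabolic subgroup. A Sylow $3$-subgroup of $T$ containing $R$ contains the two unipotent radicals $Q=3^{1+4}$ and $J=3^4$, and its elements outside $Q\cup J$ are regular. By Lemma~\ref{reg}, $R\le Q$ or $R=J$.

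A subgroup of index $3$ in $Q$ contains elements that map to nonisotropic vectors of the hermitian plane $Q/Z(Q)$. These have Jordan type $(3,1)$ and are conjugate into $\PSL_3(4)$. So $R=J$ by (P2). By (P3), $H$ does not normalise $J$, so $H$ normalises a conjugate of $Q$ and contains two conjugates of $J$. These generate a group of order divisible by $3^6$. Then $D$ has an element of order $9$, whereas $\PSL_3(4)$ has none.

\subsection{The group $\PSp_4(3)$}\label{e6}
Here $X\le W(E_6)=\mathrm{SO}_5(3)$, which acts on $27$ lines and $36$ double-sixes with stabilisers $2^4{:}S_5$ and $S_6\times2$. Every core-free subgroup of order divisible by $5$ lies in one of these stabilisers.

Suppose that $K$ contains an element $x$ of order $5$. It fixes two lines $\ell,\ell'$ and one double-six, whose stabiliser contains both $N_X(\la x\ra)$ and the stabiliser of $\{\ell,\ell'\}$. By (P3), $H$ does not fix this double-six. So $H$ fixes $\ell$, say, and moves $\ell'$. Since $H^1(Y,2^4)=0$ for $x\in Y\le S_5$, it follows that $H\ge2^4$. If $K\ge2^4$, then $\ell$ is the only line fixed by $K$, so $g$ fixes it. Otherwise $(K,2^4K)$ is a step of degree $16$ that is not $2$-transitive. Both are impossible.

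So $5$ divides $|G|$, and a Sylow $3$-subgroup $R$ of $K$ has order at least $9$. The maximal parabolic subgroups of $W(E_6)=T.2$ are
\[
P_1=Q{:}\GL_2(3),\quad Q=3^{1+2},\qquad P_2=N(J)=S_3\wr S_3,\quad J=3^3 .
\]
Every core-free subgroup with an element of order $9$, or of order divisible by $27$, lies in a conjugate of one of them. Elements of order $9$ are regular unipotent, so $R$ has exponent $3$ by Lemma~\ref{reg}.

If $|R|=9$, then $G\ge A_6$. By (P2) all nontrivial elements of $R$ would be symplectic transvections, which is impossible. Thus $|R|=27$ and $|G|_3=3$. As $J$ meets every class of elements of order $3$, we may take $R=Q$.

By (P3), $H\not\le P_1$. So we may assume that $H\le P_2$, with $B=P_1\cap P_2$ a Borel subgroup, and then $H\ge H_0=3^3{:}A_4$. The group $K$ normalises $K\cap J=Q\cap J$, so $K\le B$ and $|K|$ divides $108$. This forces $G\cap T=2^4{:}A_5$. Now $g\in P_1\setminus B$ maps to a noncentral involution of $\GL_2(3)$. Hence $X=W(E_6)$ and $G=2^4{:}S_5$. The group $Q$ is regular on the $27$ lines.

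The stabiliser of a line in $P_2$ is $\la s_1,s_2,w\ra\times\la r,s_3\ra\cong D_8\times S_3$. Here $s_i$ is a reflection in the $i$th base factor, $r$ has order $3$, and $w$ interchanges the first two factors. Let $\varepsilon_1$ be the determinant, and $\varepsilon_2$ the sign in the top group. The five overgroups of $H_0$ in $P_2$ have the following line stabilisers:
\[
\begin{array}{c|ccccc}
H&H_0&\ker\varepsilon_1&\ker\varepsilon_2&\ker\varepsilon_1\varepsilon_2&P_2\\\hline
D&D_{12}&3{:}D_8&2^2\times S_3&D_{24}&D_8\times S_3
\end{array}
\]
Only $D_{12}$ and $D_{24}$ are dihedral, so $H=H_0$ or $\ker\varepsilon_1\varepsilon_2$.

There are six involutions of $P_1/Q$ that move $B$. They are conjugate under $B$, which normalises $H$, so each choice of $H$ gives at most one graph. For such a $g$ we have $P_2\cap P_2^g=Q\Theta$, where $\Theta$ is a diagonal four-group in $\GL_2(3)$, and $g$ interchanges the two noncentral involutions of $\Theta$. Now $\Theta\cap H_0=1$, and $\Theta\cap\ker\varepsilon_1$ is central in $\GL_2(3)$. Hence $H\cap H^g=Q$ for both choices of $H$. Finally $\la H,g\ra$ contains $O^{3'}(P_1)$, $O^{3'}(P_2)$ and $g\notin T$, so it is $X$. This gives lines 7 and 8.

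\section{Sporadic socle}\label{spor}

Giudici \cite{Giu} lists all factorisations with sporadic socle. Comparing orders, those with intersection of order at most $2$ satisfy one of the following.
\begin{itemize}
\item[(a)] $T=M_{11}$ or $M_{23}$, and one factor lies between $11$ and $11{:}5$, or between $23$ and $23{:}11$.
\item[(b)] The soluble residual of one factor is $\PSL_3(4)<M_{22}$, a maximal $\PSL_2(11)<M_{12}$, or $\PSL_2(23)<M_{24}$. The other factor is, respectively, a subgroup of $11{:}10$ containing $11$; the group $3^2{:}SD_{16}$; or one of $\PSL_3(4).2$ and $2^4{:}A_7$.
\item[(c)] The soluble residual of one factor is $M_{11}<M_{12}$, $M_{23}<M_{24}$, $\PSU_3(3)<J_2$, $M_{22}<HS$ or $\Sp_4(4)<He$.
\end{itemize}
In (a), the factor of odd order must be $K$, and its normaliser also has odd order, which is impossible. In (b) and (c), the soluble residual named is normal in every core-free overgroup, so by (P1) it is $G^\infty$.

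In (b) with $T=M_{22}$, both $H$ and $N_X(K)$ lie in the same $\PGL_2(11)$. In the other cases of (b), $K$ is self-normalising. So (c) holds.

\subsection{$J_2$ and $HS$}
Here $|\Sigma|=100$, so $K$ has a normal Sylow subgroup $S$ of order $25$. In $HS$, by (P2), $S$ contains the centre of a Sylow $5$-subgroup and five subgroups of class $5B$. By (P1), $H$ does not normalise a Sylow $5$-subgroup of $T$, and by Lemma~\ref{chain}(b) it does not involve $\PSU_3(5)$. The lists of maximal subgroups then give
\[
Z\times A_5\le H\le N_X(Z)\le(5{:}4)\times S_5
\]
for some $Z<S$ of order $5$.

Now $K$ normalises three distinct subgroups $Z$, $Z^g$ and $S\cap A_5$ of $S$, so it acts on $S$ by scalars. Since $C_X(S)=S$, we get $K=S{:}4$ and $X=T.2$, and $H$ contains $H_1=(5\times A_5).4$. For $J_2$ we have $H_1=N_X(Z)$. For $HS$ the only other possibility is $H=(5{:}4)\times S_5$. In that case $D$ has order $24$ and a quotient $C_4$, so it is cyclic, whereas $M_{22}.2$ has no element of order $24$. Thus $H=H_1$.

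We check that this gives an example. The elements of orders $2$ and $5$ in $Z\times A_5$ fix no point of $\Sigma$. So this group is transitive, with point stabiliser generated by $r=(1\,2\,3)\in A_5$, say. Hence $D=\la r,u\ra$ with $u=(f,\tau)$, where $f\in5{:}4$ has order $4$ and $\tau$ is $(1\,2)$ or $(4\,5)$. The unique involution $(f^2,1)$ of $D$ is not $H$-conjugate to an involution of $K$, so $K$ is regular. It remains to see that $u$ centralises $r$, so that $D=C_{12}$.

In $J_2$ the element $r$ has class $3A$. So $N_G(\la r\ra)=\SU_3(2).2=3^{1+2}{:}SD_{16}$, in which every element of order $4$ centralises $r$.

In $HS.2$ the factor $S_5$ has five equivalent orbits of length $20$. Outer involutions fix $6$ or $30$ points, so the point stabiliser in $S_5$ is $\la r,(1\,2)\ra$ rather than $\la r,(4\,5)\ra$, for which a transposition would fix $10$ points. If $\tau=(1\,2)$, then $(f,1)$ fixes a point, and hence a whole orbit of length $20$. But elements of order $4$ in $HS$ fix at most $8$ points. So $\tau=(4\,5)$.

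Finally $N_X(K)/K$ acts on the $N_X(S)$-conjugates of $Z$ as $S_3$ for $J_2$, and as $\AGL_1(5)$ for $HS$. The involutions moving $Z$ form a single orbit under the stabiliser of $Z$, which normalises $H$. For such a $g$, the group $H\cap H^g$ acts on $S$ by scalars and so equals $K$. Also $\la H,g\ra=X$, since $N_X(Z)$ is the only maximal overgroup of $H$. This gives lines 10 and 11.

\subsection{$He$}
Here $|\Sigma|=2058$ or $4116$, and $K$ contains a Sylow subgroup $S=7^{1+2}$. A core-free overgroup of $S$ either normalises $S$, or lies between $E{:}\SL_2(7)$ and $N_X(E)$ for some $E=7^2<S$. By its order, $K$ is of the first kind. By (P1), $H$ is of the second.

In $He.2$ the group $N(S)/S=S_3\times6$ acts on the three conjugates of $E$ in $S$ with kernel of order $6$, and the involution of the kernel is outer. Since $K$ normalises $E$ and $E^g$, we get $K=S{:}6$. Hence $X=He.2$, $G=\Sp_4(4).4$ and $H=N_X(E)=7^2{:}\SL_2(7).2$.

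Conversely, $H\cap T$ is transitive on $\Sigma$ by \cite[Table 6]{LPS}. So $D$ has index $2$ in a semidihedral Sylow subgroup of order $32$, and $D\not\le T$. As $G/G^\infty$ is cyclic of order $4$, there are no involutions in $G\setminus T$. Therefore $D=C_{16}$, and $K$ is regular. The two involutions of $N_X(K)/K=S_3$ that move $E$ are conjugate under $H$. For each of them $H\cap H^g=K$, and $\la H,g\ra=X$ by maximality. This gives line 12.

\subsection{$M_{12}$ and $M_{24}$}
Let $X=M_n$ and $G=M_{n-1}$, where $n=12$ or $24$. If $G\cap K\ne1$, then $G=\la D,g\ra$ is generated by three involutions, two of which commute. This is false for $M_{11}$ and $M_{23}$ \cite{Maz}. So $K$ is regular on the $n$ points, and $g$ acts on them as it acts on $K$ by conjugation. Since $g$ fixes $n/3$ points, $C_K(g)$ is a Sylow $2$-subgroup of $K$.

A nontrivial block system for $H$ consists of the cosets of a subgroup $K_1$ of $K$. Since $X$ is primitive, (P1) gives
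\begin{equation}\label{block}
K_1^g\ne K_1 .
\end{equation}
Let $R$ be a Sylow $3$-subgroup of $K$.

\subsubsection{$R$ is not normal in $K$}
Suppose that $R\unlhd K$. By Lemma~\ref{chain}(c), $H$ is soluble, and hence imprimitive. If $K$ were nilpotent, all its subgroups would be $g$-invariant, contrary to \eqref{block}. So $O=O_2(K)$ has order $n/6$. Also \eqref{block} shows that $O_3(H)=1$, so the Fitting subgroup of $H$ is $E=O_2(H)$. Now $R$ centralises $E\cap K$ but not $E$. Hence $4$ divides $|E:E\cap K|$, which divides $k=|D|$.

The group $M_{23}$ has no subgroup $D_{16}$. Indeed, an element $y$ of order $8$ has cycle type $1^2\,2\,4\,8^2$ on $24$ points, so two reflections $s$ and $sy$ would have at most $12$ fixed points in total, instead of $16$. The element orders of $M_{23}$, and the fact that elements of order $7$ are not real, now give $k\in\{4,8,12\}$.

If $k=4$ or $8$, then $R$ has four conjugates in $H$, and $K\unlhd N_H(R)$. The kernel of the action on these conjugates is a $2$-group that contains $O$ and centralises $R$. So $O$ is centralised by $\la R^H\ra$ and normalised by $N_H(R)$. Hence $O\unlhd H$, contrary to (P1).

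If $k=12$, then $|E|\le16$ and a group of order $9$ acts faithfully on $E$. So $E=2^4$, $n=24$, $|H/E|=18$ and $O=C_E(R)$. Exactly two subgroups of order $3$ in $H/E$ have nontrivial fixed points on $E$, and one is the image of $R$. The orbits of $E$ have length at most $8$, so $D\cap E\ne1$, and the subgroup of order $3$ in $D=D_{12}$ centralises $D\cap E$. By (P2) its image is not conjugate to that of $R$. So $H$ normalises both subgroups, and again $O\unlhd H$, a contradiction.

\subsubsection{Identification of $H$}
Thus $K$ has a non-normal Sylow $3$-subgroup, and an automorphism of order $2$ centralising a Sylow $2$-subgroup. It follows that $K$ is $A_4$, $2\times A_4$ or $S_4$, and that $g$ acts as an element of the four-group in $K'$. So $g$ normalises every subgroup of order $4$, $8$ or $12$. Moreover $K\la g\ra=K\times\la c\ra$, where the involution $c$ is fixed-point-free.

If $n=12$, then $K=A_4$ lies in the subgroup $A_5$ of $C_X(c)=2\times S_5$, so this $A_5$ is transitive. Then $S_5$ has a point stabiliser of order $10$ not contained in $A_5$, which is impossible.

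If $n=24$, then by \eqref{block} $H$ has no blocks of size $4$, $8$ or $12$. The only remaining transitive maximal subgroups of $M_{24}$ are $\PSL_2(23)$ and $\PSL_2(7)$. So $K=S_4$, which is maximal in both. As $k\ne253$, we get $H=\PSL_2(7)$ and $D=C_7$.

\subsubsection{Existence and uniqueness}
There are two classes of subgroups $S_4$ in $H$, and both are regular. Also $N_X(K)=K\times C_X(K)$, and $H$ is maximal in $X$. So line 9 follows from the next lemma, which completes the proof of Theorem~\ref{main}.

\begin{lem}
One class of subgroups $S_4$ of $H$ has trivial centraliser in $M_{24}$, and the other has centraliser of order $2$.
\end{lem}

\begin{proof}
We recall the structure of the centraliser of a fixed-point-free involution $z$ \cite[Chapter 11]{CS}. It is $Y{:}S_5$, where $Y=\F_4^3$ is the hexacode and $S_5$ acts as $\PGL_2(5)$ on the six tetrads of a sextet. Even elements of $S_5$ act linearly on $Y$, and odd ones semilinearly. An element of order $3$ centralises only the line through $z$, and a four-group in $A_5$ centralises a plane. The semiregular four-groups in $Y$ are six lines, and $S_5$ acts naturally on the five that do not contain $z$.

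Let $K$ be any regular subgroup $S_4$, let $V=O_2(K)$, and take $1\ne z\in V$. Call $K$ \emph{odd} if $V$ maps onto a subgroup of $S_5$ containing an odd element. In that case $|C_X(V)|$ divides $2^3\cdot12=96$.

The group $C_X(K)$ is a $2$-group. To see this, let $\la R,s\ra\cong S_3$ be a subgroup of $K$. In $N_X(R)=S_3\times\PSL_3(2)$, the fixed-point-free involution $s$ projects nontrivially to the second factor, so $C_X(\la R,s\ra)=D_8$.

Suppose that $C_X(K)\ne1$, and let $c$ be a central involution of it. Then $c$ is fixed-point-free, and $K\le C_X(c)=Y{:}S_5$ is transitive on the tetrads. Either $K$ embeds in $S_5$, or $V$ is a line of $Y$ and $K$ maps onto an $S_3$ generated by transpositions. In both cases $64$ divides $|C_X(V)|$, so $K$ is not odd. In both cases $C_Y(K)=\la c\ra$. A nontrivial element of $S_5$ can centralise the image of $K$ only in the second case, and it is then odd, so it does not centralise the line $V$. Therefore $C_X(K)=\la c\ra$. The second case does occur: take an $S_3$ generated by transpositions, together with one of the other two semiregular lines that it fixes.

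The two classes in $H$ have representatives with a common Sylow subgroup $D_8$. Let $y\in D_8$ have order $4$, and put $z=y^2$. Then $y$ has class $4C$, with centraliser of order $96$. Its image in $S_5$ is therefore an involution commuting with an element of order $3$, that is, a transposition. Since $y$ is a product of elements from the two four-groups in $D_8$, exactly one of the two classes is odd. That class has trivial centraliser.

Finally, the triples of type $(2B,3B,4C)$ with product $1$ are exactly the standard generating triples of the regular subgroups $S_4$. Summing over classes of such subgroups, the character table in \cite{ATLAS} gives
\[
\sum_K\frac1{|C_X(K)|}=\frac{|M_{24}|}{7680\cdot504\cdot96}\sum_\chi\frac{\chi(2B)\chi(3B)\chi(4C)}{\chi(1)}=2 .
\]
We have exhibited a class with nontrivial centraliser, so at most one class has trivial centraliser. Hence the class in $H$ that is not odd has centraliser of order $2$.
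\end{proof}

\end{document}
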